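\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}

\begin{document}
\title{Simply connected and primitive fake products of projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A fake $(\PP^1)^n$ is a smooth complex projective variety of general type with the Betti numbers of $(\PP^1)^n$. We construct simply connected fake $(\PP^1)^n$ for every $n\geq 80$, even or odd. These are not minimal; if terminal singularities are allowed, there are simply connected minimal examples of unbounded volume for every $n\geq3$. We also show that for even $n$ the fake $(\PP^1)^n$ uniformized by the polydisc have $2^{\Theta(n^2)}$ homotopy types, and that the same holds for those which admit no smooth fibration.
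\end{abstract}

\section{Introduction}

Hirzebruch asked whether a \emph{fake quadric}, that is, a minimal surface of general type with the Betti numbers of $\PP^1\times\PP^1$, can be simply connected \cite[p.~779 f.]{Hi}. For a long time all known fake quadrics were quotients of $\HH^2$, where $\HH$ is the upper half plane. Recently Z.~Szab\'o found one with a different universal covering \cite{Sz2}, and examples with finite non-trivial fundamental group followed \cite{BR,Sz3}.

The problem in higher dimension was taken up by A.~D\v zambi\'c \cite{Dz}, after the work of G.~Prasad and S.-K.~Yeung on fake hermitian symmetric spaces \cite{PY}. As in \cite[\S2.1]{Dz}, we call a smooth complex projective variety of general type with the Betti numbers of $(\PP^1)^n$ a \emph{fake $(\PP^1)^n$}. We say that it is \emph{uniformized} if it equals $\Gamma\backslash\HH^n$ for a torsion-free cocompact lattice $\Gamma<\PSL_2(\RR)^n$; this forces $n$ to be even. D\v zambi\'c proved that irreducible lattices give only finitely many examples, in all dimensions together, and he posed two problems:
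\begin{enumerate}
\item Construct fake $(\PP^1)^n$ in higher dimension which are not products, in particular among the varieties isogenous to a product of curves.
\item Identify the universal covering of an arbitrary fake $(\PP^1)^n$.
\end{enumerate}
Products of the new fake quadrics show that the universal covering need not be $\HH^n$. However, no simply connected example and no example of odd dimension seems to be known. Our first result provides both.\\

\noindent\textbf{Theorem A} (see Theorems \ref{terminal} and \ref{smooth}). For every $n\geq80$ there are infinitely many deformation classes of simply connected fake $(\PP^1)^n$, all with the Hodge numbers of $(\PP^1)^n$. For every $n\geq3$ there are simply connected projective varieties with $\QQ$-factorial terminal singularities, ample canonical class, arbitrarily large volume and the rational cohomology ring of $(\PP^1)^n$.\\

The smooth varieties in Theorem A are not minimal, and the minimal ones are singular. We do not know whether smoothness and minimality can be achieved together in the simply connected case, and Hirzebruch's question for $n=2$ remains open. For $n=3$ singularities are unavoidable (Remark \ref{three}). The smooth examples of odd dimension and the singular examples use a computer-assisted result from the preprint \cite{Sz1}, quoted as Lemma \ref{szabo}. All other results used in the proofs are published.

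For the first problem, call a projective manifold $X$ \emph{primitive} if it has no smooth morphism onto a projective manifold $Y$ with $0<\dim Y<\dim X$. This excludes products and also fibre bundles. Let $N(n)$ be the number of homotopy types of uniformized fake $(\PP^1)^n$. Let $N_0(n)$ count those which are represented by a primitive variety isogenous to a product of curves.\\

\noindent\textbf{Theorem B} (see Theorems \ref{lower} and \ref{upper}). Primitive fake $(\PP^1)^n$ isogenous to a product of curves exist for every even $n\geq4$. There is an absolute constant $c$ such that for these $n$
$$
\frac{2^{n^2/4-n}}{120^n\,n!}\leq N_0(n)\leq N(n)\leq 2^{cn^2}.
$$

So the finiteness theorem of \cite{Dz} does not extend from irreducible to primitive examples. D\v zambi\'c and Thillaisundaram have a non-existence result for fake $(\PP^1)^n$ isogenous to a product when $n\geq4$ \cite[Corollary 1.3]{DT}. It has to be read for groups acting faithfully on each curve, since products of Beauville surfaces exist. Our groups do not act faithfully on the individual curves.

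In the last section we construct a smooth \emph{minimal} fake $(\PP^1)^4$ with $K^4=128$. Quotients of $\HH^4$ with these Betti numbers, and products of two fake quadrics, have $K^4=384$.

\section{Varieties with diagonal Hodge diamond}

Call a connected projective manifold $Y$ of dimension $n$ \emph{pure} if $h^{p,q}(Y)=0$ for $p\neq q$. In this case we put
$$
P_Y(t)=\sum_k h^{k,k}(Y)t^k,\qquad \rho_k(Y)=h^{k,k}(Y)-h^{k-1,k-1}(Y)\quad(1\leq k\leq n/2).
$$
The numbers $\rho_k$ determine $P_Y$. The Hodge--Deligne polynomial $E(u,v)$ is additive over stratifications and multiplicative on products. A projective manifold is pure exactly when $E$ is a polynomial in $t=uv$, and then $E=P_Y$. In particular, the blow-up $Y'$ of a pure $Y$ along a pure submanifold $Z$ of codimension $c\geq2$ is pure, and
\begin{equation}\label{blowup}
(1-t)P_{Y'}=(1-t)P_Y+(t-t^c)P_Z .
\end{equation}

Blow-ups are a standard tool for adjusting Hodge numbers; compare Schreieder's work on the construction problem \cite{Sch}. Here we need to add exponentially many classes, including an exact number in the middle degree. Since $b_2((\PP^1)^n)=n$, we can afford fewer than $n$ blow-ups. We use a nested family of quadric fibrations as centres. We write $\PP(\EE)$ for the bundle of lines in $\EE$, and $[a]=1+t+\ldots+t^{a-1}$.

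\begin{lemma}\label{quadric}
Let $k\geq2$, $a\geq0$, $d\geq0$, and let $\EE=\OO^{2k-2}\oplus\OO(-a)$ on $\PP^1$. The zero locus $W\subset\PP(\EE)$ of a general $\OO(d)$-valued quadratic form is a pure manifold of dimension $2k-2$, and
$$
P_W=(1+t)[2k-2]+r\,t^{k-1},\qquad r=2a+(2k-1)d.
$$
\end{lemma}

\begin{proof}
The bundle of such forms is globally generated, so a general section is transverse to the stratification by rank. It avoids the forms of corank at least $2$, which have codimension $3$, and its discriminant has $r$ simple zeros. Hence $W$ is smooth, $r$ fibres are cones over a smooth quadric $Q^{2k-4}$, and the other fibres are smooth quadrics $Q^{2k-3}$.

By Tsen's theorem a non-degenerate form of odd rank over $\CC(\PP^1)$ is similar to the split form. So $W$ is a product over a dense open subset of $\PP^1$. We have $E(Q^{2k-3})=[2k-2]$ and $E(Q^{2k-4})=[2k-3]+t^{k-2}$. Thus each cone has $E=[2k-2]+t^{k-1}$, and the formula follows.
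\end{proof}

\begin{lemma}\label{adjust}
Let $Y$ be pure of dimension $n\geq4$ and let $h=\lfloor n/2\rfloor$. Let $q_1,\ldots,q_h$ be integers with
$$
q_1\geq\rho_1(Y)+h+4,\qquad q_k\geq\rho_k(Y)+2n+17\quad(2\leq k\leq h).
$$
Then there are infinitely many pure manifolds $X$, birational to $Y$ and pairwise not deformation equivalent, with $\rho_k(X)=q_k$ for all $k$.
\end{lemma}

\begin{proof}
Take integers $a_k\geq5$ and $d_k\in\{0,1\}$ for $2\leq k\leq h$, to be specified later.

\emph{Step 1: a projective bundle.} Blow up a point of $Y$, with exceptional divisor $E_1\cong\PP^{n-1}$. A line $\ell\subset E_1$ has normal bundle $\mathcal N=\OO(1)^{n-2}\oplus\OO(-1)$ in the ambient manifold. Blow up $\ell$, with exceptional divisor $E_2=\PP(\mathcal N)$. The section $\ell'\subset E_2$ given by the summand $\OO(-1)$ has normal bundle $\OO(2)^{n-2}$ in $E_2$, and $E_2\cdot\ell'=-1$.

Put $\delta=a_h-3\geq2$ and choose a surjection $\mathcal N\to\OO(\delta-1)$ which is non-zero on $\OO(-1)$. Its kernel defines a divisor $D\subset E_2$ with $D\cdot\ell'=\delta$. Blow up $D$. The strict transform of $E_2$ is isomorphic to $E_2$, and its normal bundle is twisted by $\OO(-D)$. So the normal bundle of $\ell'$ is now an extension of $\OO(-1-\delta)$ by $\OO(2)^{n-2}$, and this extension splits. Blowing up $\ell'$ gives the exceptional divisor $\PP(\OO^{n-2}\oplus\OO(-a_h))$.

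\emph{Step 2: the nested centres.} Let $\EE_k=\OO^{2k-2}\oplus\OO(-a_k)$. Since $\OO(-a_k)$ is a subbundle of $\OO^2$, we have subbundles $\EE_k\subset\OO^{2k}\subset\EE_{k+1}$. Hence the last exceptional divisor contains a chain
$$
\PP(\EE_2)\subset\PP(\EE_3)\subset\ldots\subset\PP(\EE_h).
$$
Let $W_k\subset\PP(\EE_k)$ be given by Lemma \ref{quadric}, with $r_k=2a_k+(2k-1)d_k$. Blow up $W_h$. As $W_h$ is a divisor in $\PP(\EE_h)$, the strict transform of $\PP(\EE_h)$ is isomorphic to $\PP(\EE_h)$, and so it contains a copy of the whole chain. Blow up the copy of $W_{h-1}$, and continue in this way down to $W_2$.

\emph{Step 3: one more curve.} All centres after the first lie over $\ell$. Blow up a smooth rational curve $R\subset E_1\setminus\ell$ of any degree $e$. Since $K\cdot R=-(n-1)e$, this changes $K^n$ by
$$
(-1)^n\,2(n-2)^{n-1}(K\cdot R-n+2).
$$
So different values of $e$ give different deformation classes.

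\emph{Step 4: the Hodge numbers.} We have used $h+4$ centres, and each has raised $\rho_1$ by one. The centre $W_k$ has codimension $n-2k+2$. By (\ref{blowup}) its term $r_kt^{k-1}$ contributes $r_k(t^k-t^{n-k+1})$, which raises $\rho_k$ by $r_k$ and changes no other $\rho_j$. Apart from these terms, the polynomials $P_Z$ of all centres are independent of our choices and have coefficients between $0$ and $2$. So for $k\geq2$ the resulting manifold has
$$
\rho_k=\rho_k(Y)+s_k+r_k,\qquad s_k\leq2(h+4)\leq n+8,
$$
where $s_k$ depends only on $n$ and $k$. The required value $r_k=q_k-\rho_k(Y)-s_k$ is at least $n+9\geq2k+9$. Every such integer is of the form $2a_k+(2k-1)d_k$ with $a_k\geq5$ and $d_k\in\{0,1\}$. Finally we blow up points until $\rho_1=q_1$. This leaves the other $\rho_k$ unchanged.
\end{proof}

\section{Simply connected fake $(\PP^1)^n$}

\subsection{Minimal models}

\begin{lemma}[Szab\'o {\cite[\S\S1 and 5]{Sz1}}]\label{szabo}
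There is a fake quadric $S=\Gamma\backslash\HH^2$ with a holomorphic involution $\sigma$ such that $\sigma$ acts trivially on $H^*(S,\QQ)$, it has exactly four fixed points, and $S/\sigma$ is simply connected.
\end{lemma}

We pair this involution with a double covering. Diagonal quotients in which the unwanted K\"unneth components have no invariants go back to Beauville's surface, and they also give the rational cohomology tori of \cite{DJL}.

\begin{thm}\label{terminal}
For all $n\geq3$ and $d\geq3$ there is a simply connected projective variety $X_{n,d}$ of dimension $n$ with $\QQ$-factorial terminal singularities and ample canonical class, such that
$$
H^*(X_{n,d},\QQ)\cong H^*((\PP^1)^n,\QQ)\ \text{ as graded rings},\qquad K^n=4\,n!\,(d-2)^{n-2}.
$$
\end{thm}

\begin{proof}
Let $B=(\PP^1)^{n-2}$. Let $B'\to B$ be the double covering branched along a smooth divisor of multidegree $(2d,\ldots,2d)$, and let $\iota$ be its involution. Put
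$$
X=X_{n,d}=(S\times B')/\langle(\sigma,\iota)\rangle .
$$
The singularities of $X$ are locally $(\CC^3/\pm1)\times\CC^{n-3}$, so they are $\QQ$-factorial and terminal. The quotient map is \'etale in codimension one. Since $K_{B'}$ is the pull-back of $\OO(d-2,\ldots,d-2)$ and $K_S^2=8$, the class $K_X$ is ample and has the stated volume.

As $\sigma$ acts trivially on cohomology, $H^*(X,\QQ)=H^*(S,\QQ)\otimes H^*(B,\QQ)$. The intersection form of $S$ is unimodular of signature $(1,1)$, hence hyperbolic over $\QQ$. This gives the ring isomorphism.

Let $\Pi_1$ be the group of all lifts of $1$ and $\sigma$ to the universal covering of $S$, and define $\Pi_2$ in the same way for $(B',\iota)$. Call an element \emph{odd} if it lifts $\sigma$ or $\iota$, and \emph{even} otherwise. A non-trivial element with a fixed point is an odd involution. By Armstrong's theorem \cite{Ar}, the fundamental group of the orbit space of a discontinuous group on a simply connected manifold is the quotient of the group by the subgroup generated by the elements with fixed points. So $\Pi_1$ and $\Pi_2$ are generated by odd involutions with fixed points.

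Now $X$ is the orbit space of the group $\Pi<\Pi_1\times\Pi_2$ of pairs of equal parity. Consider the pairs $(\alpha,\beta)$ of odd involutions with fixed points. The products $(\alpha,\beta)(\alpha',\beta)=(\alpha\alpha',1)$ generate the even part of $\Pi_1$, and similarly we obtain the even part of $\Pi_2$. So these pairs generate $\Pi$, and $\pi_1(X)=1$.
\end{proof}

The threefold $X_{3,3}$ has $4\cdot6=24$ singular points. Blowing them up replaces each by a $\PP^2$ and does not change the fundamental group. We obtain a simply connected pure threefold $T$ of general type with
\begin{equation}\label{T}
P_T=1+27t+27t^2+t^3 .
\end{equation}

\begin{remark}\label{three}
There is no smooth fake $(\PP^1)^3$. Such an $X$ would have $b_1=b_3=0$, hence $\chi(\OO_X)\geq1$. Let $X'$ be a minimal model, and let $r_i$ be the indices in its basket of singularities. By \cite[Proposition 3.3]{CZ}, $\sum r_i$ is at most twice the Picard number of $X$, so $\sum r_i\leq6$. Reid's formula \cite{Re} and Miyaoka's inequality $K_{X'}\cdot c_2\geq0$ \cite{Mi} give the contradiction
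$$
24\chi(\OO_X)=-K_{X'}\cdot c_2+\sum(r_i-1/r_i)\leq6 .
$$
\end{remark}

\subsection{Smooth examples}

A product of the known simply connected surfaces of general type has Euler number larger than $2^n$. We start instead from Hilbert schemes of points, whose Betti numbers grow only subexponentially.

\begin{thm}\label{smooth}
For every $n\geq80$ there are infinitely many deformation classes of simply connected projective manifolds of general type with the Hodge numbers of $(\PP^1)^n$.
\end{thm}

\begin{proof}
By \cite{PPS} there is a simply connected minimal surface $Z$ of general type with $p_g=0$ and $K^2=4$. It has $b_2=6$. Its Hilbert scheme of points $Z^{[m]}$ is a simply connected projective manifold of dimension $2m$, and it is a crepant resolution of the symmetric power (see \cite{Be}). So its canonical class is nef and big. By \cite{GS} it is pure, and
$$
\sum_{m\geq0}P_{Z^{[m]}}(t)z^m=\prod_{j\geq1}(1-t^{j-1}z^j)^{-1}(1-t^jz^j)^{-6}(1-t^{j+1}z^j)^{-1}.
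$$
Removing the factor $(1-z)^{-1}$ and putting $z=1$ shows that $P_{Z^{[m]}}$ is bounded coefficientwise by
$$
(1-t)\prod_{j\geq1}(1-t^j)^{-8}=1+7t+36t^2+148t^3+\ldots
$$

Let $Y=Z^{[n/2]}$ for even $n$, and $Y=T\times Z^{[(n-3)/2]}$ for odd $n$. Then $Y$ is pure, simply connected and of general type. By (\ref{T}) we have $\rho_1(Y)\leq33$ and $\rho_k(Y)\leq f_k$, where
$$
f(t)=\sum f_kt^k=P_T(t)(1-t)\prod_{j\geq1}(1-t^j)^{-8}=1+34t+252t^2+1310t^3+\ldots
$$
Euler's pentagonal number theorem gives $\prod(1-t^j)\geq1-t-t^2=0.44$ at $t=2/5$. Hence $f(2/5)\leq16.184\cdot0.6\cdot0.44^{-8}<7000$, and
\begin{equation}\label{fk}
f_k\leq7000\,(5/2)^k .
\end{equation}

The properties of being simply connected and of general type are birational invariants of projective manifolds. So it suffices to check the hypotheses of Lemma \ref{adjust} for
$$
q_k=\binom nk-\binom n{k-1}=\frac{n+1-2k}{n+1}\binom{n+1}k .
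$$
Put $h=\lfloor n/2\rfloor\geq40$. Clearly $q_1=n-1\geq33+h+4$.

The sequence $(q_k)_{k\leq h}$ is log-concave, and each $q_k$ increases with $n$. The last term $q_h$ is the $h$-th or the $(h+1)$-st Catalan number, so $q_h\geq4^h/((h+1)(2h+1))$. We obtain
$$
q_2\geq3080,\quad q_3\geq79000,\quad q_4(2/5)^4>38000,\quad
q_h(2/5)^h\geq\frac{(8/5)^h}{(h+1)(2h+1)}>40000 .
$$
By log-concavity $q_k(2/5)^k>38000$ for $4\leq k\leq h$. Together with (\ref{fk}) and the values of $f_2$ and $f_3$, this gives $q_k\geq2f_k$ for $2\leq k\leq h$.

Finally, $q_2=n(n-3)/2$ and $q_h$ both exceed $2(2n+17)$, and by log-concavity so do all terms between them. Hence $q_k\geq f_k+2n+17$ for $2\leq k\leq h$.
\end{proof}

\section{Reducible quotients of the polydisc}

Let $F=\FF_{16}$, with trace $\Tr:F\to\FF_2$. Let $\mu=\langle\zeta\rangle\subset F^*$ be the subgroup of order $5$, and let $\omega\in F^*$ have order $3$. Fix a cocompact Fuchsian group
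$$
\Delta=\langle\gamma_0,\ldots,\gamma_4\mid\gamma_j^2=\gamma_0\gamma_1\gamma_2\gamma_3\gamma_4=1\rangle .
$$
The map $\gamma_j\mapsto\zeta^j$ identifies the abelianization of $\Delta$ with the additive group $F$. Its kernel is torsion-free and uniformizes a curve $C$ of genus $5$. The group $F$ acts on $C$ with quotient $\PP^1$, and the non-zero elements with fixed points are those of $\mu$.

For an $\FF_2$-subspace $G\subset F^n$, let $\Gamma_G<\Delta^n$ be its preimage and put $X_G=C^n/G=\Gamma_G\backslash\HH^n$. Let $G^\perp$ be the orthogonal complement of $G$ for the form $\sum\Tr(x_iy_i)$.

\begin{definition}
A vector of $F^n$ is \emph{special} if it is non-zero and all its entries lie in $\mu\cup\{0\}$. A subspace $G$ is \emph{admissible} if neither $G$ nor $G^\perp$ contains a special vector.
\end{definition}

\begin{lemma}\label{code}
If $G$ is admissible, then $X_G$ is a uniformized fake $(\PP^1)^n$, and the map $X_G\to(\PP^1)^n$ induces an isomorphism on rational cohomology.
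\end{lemma}

\begin{proof}
The condition on $G$ says that $G$ acts freely on $C^n$. For $y\in\mu$, the character $x\mapsto(-1)^{\Tr(xy)}$ is non-trivial on exactly four elements of $\mu$. It therefore defines a double covering of $\PP^1$ of genus one, and it occurs twice in $H^1(C,\QQ)$. Since $b_1(C)=10$, no other character occurs. By the K\"unneth formula, the non-trivial characters of $F^n$ in $H^*(C^n,\QQ)$ correspond to the special vectors. By the condition on $G^\perp$, none of them is trivial on $G$. So the invariants of $G$ and of $F^n$ coincide.
\end{proof}

For example, the line $F\cdot(\omega,1)\subset F^2$ is admissible. It gives a fake quadric with group $(\ZZ/2)^4$, as in \cite{BC}. For $I\subset\{1,\ldots,n\}$ we write $G_I$ for the projection of $G$ to $F^I$.

\begin{lemma}\label{primitive}
Let $G$ be admissible. If $G_I$ contains a special vector for every non-empty proper subset $I$, then $X_G$ is primitive.
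\end{lemma}

\begin{proof}
Let $\varphi:X_G\to Y$ be smooth and surjective, with $Y$ projective and $0<\dim Y<n$. The finite part of the Stein factorization of $\varphi$ is \'etale, so we may assume that the fibres are connected.

By Lemma \ref{code}, the pull-back of an ample class of $Y$ is $\sum c_i\eta_i$, where $\eta_i$ is the fibre class of the $i$-th map to $\PP^1$. Intersecting with curves in the coordinate directions gives $c_i\geq0$. Let $I=\{i\mid c_i>0\}$. Then $\varphi$ and the projection $X_G\to C^I/G_I$ contract the same curves. Both have connected fibres and normal target, so they agree up to an isomorphism $Y\cong C^I/G_I$.

The smooth map $C^n\to Y$ factors through $C^I\to Y$, which is therefore \'etale. So $G_I$ acts freely on $C^I$. Since $0<|I|<n$, this contradicts the hypothesis.
\end{proof}

The next lemma is a variant of the rigidity of fundamental groups of varieties isogenous to a product \cite{Ca}.

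\begin{lemma}\label{rigid}
Let $n\geq2$. Among the subspaces $G\subset F^n$ which project onto every coordinate, at most $120^n\,n!$ give a group $\Gamma_G$ of a given isomorphism type.
\end{lemma}

\begin{proof}
Let $\psi:\Gamma_G\to\Gamma_{G'}$ be an isomorphism. Let $N_i$ and $N_i'$ be the kernels of the $i$-th projections onto $\Delta$. Non-trivial elements of $\Delta$ have abelian centralizers. Hence $\bigcup N_i$ is the set of elements of $\Gamma_G$ with non-abelian centralizer, and $\psi(N_i)\subset\bigcup N_j'$.

By B.~H.~Neumann's lemma, some $\psi(N_i)\cap N_j'$ has finite index in $\psi(N_i)$. The $j$-th projection of $\psi(N_i)$ is then a finite normal subgroup of $\Delta$, so it is trivial and $\psi(N_i)\subset N'_j$. The same argument applies to $\psi^{-1}$, and no $N_i$ contains another. Thus $\psi(N_i)=N_j'$.

It follows that $\psi$ is the restriction of an element of $\Aut(\Delta)\wr S_n$. The group $\Aut(\Delta)$ permutes the five conjugacy classes of involutions, so it acts on $F$ through $S_5$. Hence $G$ and $G'$ lie in one orbit of a group of order at most $120^n\,n!$.
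\end{proof}

We now let $m$ copies of the above fake quadric twist one another along the arrows of a directed graph. The twist is chosen so that the graph may contain cycles, and cycles are what destroys the smooth fibrations.

\begin{thm}\label{lower}
For $n=2m\geq4$ there is a primitive fake $(\PP^1)^n$ of the form $C^n/G$, and $N_0(n)\geq2^{m(m-2)}/(120^n\,n!)$.
\end{thm}

\begin{proof}
We first show that
\begin{equation}\label{unique}
a,b\in\mu\cup\{0\},\quad c\in\FF_2,\quad a+\omega b=\omega^2c\qquad\Longrightarrow\qquad a=b=c .
\end{equation}
Since $\omega,\omega^2\notin\mu$, this is clear for $c=0$, and for $c=1$ both $a$ and $b$ lie in $\mu$. In the second case the fourth power of the equation reads $a^{-1}+\omega b^{-1}=\omega^2$. Multiplying the two equations gives $a/b+b/a=0$. So $a=b$, and then $a=1$.

Let $M$ be an $m\times m$ matrix over $\FF_2$ with $M_{ii}=0$ and $M_{i,i+1}=1$, where indices are taken modulo $m$. There are $2^{m(m-2)}$ such matrices. Divide the coordinates of $F^n$ into $m$ blocks of length two, and put
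$$
G_M=\Big\{(\omega x_i+c_i,\ x_i+c_i)_{1\leq i\leq m}\ \Big|\ x\in F^m,\ c_i=\sum_jM_{ij}\Tr(\omega^2x_j)\Big\}.
$$
This $\FF_2$-subspace projects onto every coordinate. It determines $M$, because each of its vectors determines the $x_i$ and the $c_i$.

\emph{The subspace $G_M$ is admissible.} Suppose that a vector $(a_i,b_i)_i\in G_M$ has all entries in $\mu\cup\{0\}$. We have $a_i+\omega b_i=\omega^2c_i$, so (\ref{unique}) gives $b_i=c_i$, that is, $x_i=0$ for all $i$. Then all $c_i$ vanish, and the vector is zero.

A vector $(y_i,z_i)_i$ lies in $G_M^\perp$ exactly when
$$
z_j+\omega y_j=\omega^2e_j\ \text{ for all }j,\qquad\text{where } e_j=\sum_iM_{ij}\Tr(y_i+z_i).
$$
If its entries lie in $\mu\cup\{0\}$, then (\ref{unique}) gives $y_j=z_j=e_j$. So all $\Tr(y_i+z_i)$ vanish, hence all $e_j$ vanish, and this vector is zero as well.

\emph{The variety $X_{G_M}$ is primitive.} Let $I$ be a non-empty proper set of coordinates. We produce a special vector in $(G_M)_I$ from an $x$ with a single non-zero entry $x_j$.

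Suppose first that $I$ contains exactly one coordinate of the $j$-th block. Choose $x_j\in\omega^{-1}\mu$ if it is the first coordinate, and $x_j\in\mu$ if it is the second, subject to $\Tr(\omega^2x_j)=0$. This is possible because the five elements of a coset of $\mu$ add up to zero, so they cannot all have trace one. Then all $c_i$ vanish and the projection to $F^I$ is special.

Otherwise $I$ is a union of blocks. There is an $i$ such that $I$ contains the $i$-th block but not the $j$-th, where $j=i+1$. Choose $x_j$ with $\Tr(\omega^2x_j)=1$. The projection to $F^I$ has entries in $\FF_2$, and its $i$-th block is $(1,1)$. So it is special.

The theorem now follows from Lemmas \ref{code}, \ref{primitive} and \ref{rigid}.
\end{proof}

\section{Finiteness results on uniformized fake $(\PP^1)^n$}

For a cocompact lattice $\Lambda<\PSL_2(\RR)^r$ put $v(\Lambda)=|e(\Lambda)|/2^r$, where $e$ is the orbifold Euler number. This is a normalized covolume. If $\Lambda$ is torsion-free, Hirzebruch proportionality shows that $v(\Lambda)=|\chi(\OO_{\Lambda\backslash\HH^r})|$ is a positive integer. We need two known results.

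\begin{lemma}[see {\cite[Theorem 3.2]{Dz}}]\label{list}
There is a finite set $\mathcal L$ of groups such that, for every $r\geq1$, each irreducible cocompact lattice $\Lambda<\PSL_2(\RR)^r$ with $v(\Lambda)\leq1$ is isomorphic to a member of $\mathcal L$.
\end{lemma}

\begin{proof}
For $r=1$ only finitely many signatures are possible. For $r\geq2$ the cited theorem bounds $r$ and leaves finitely many conjugacy classes of maximal lattices with $v\leq1$. The parity of $r$ enters its proof only through the sign of $e$. The group $\Lambda$ has bounded index in one of these finitely generated groups.
\end{proof}

\begin{lemma}[Lubotzky \cite{Lu}; see also {\cite[Chapter 2]{LS}}]\label{lub}
There is an absolute constant $c_0$ with the following property. A profinite group generated by $D$ elements has at most $q^{c_0D\log q}$ open normal subgroups of index $q$. Each of them is generated, as a closed normal subgroup, by at most $c_0D\log(2q)$ elements.
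\end{lemma}

\begin{thm}\label{upper}
There is an absolute constant $c$ such that $N(n)\leq2^{cn^2}$ for all $n$.
\end{thm}

\begin{proof}
Let $\Gamma\backslash\HH^n$ be a uniformized fake $(\PP^1)^n$, so that $v(\Gamma)=1$. As this manifold is aspherical, it suffices to count the groups $\Gamma$. By \cite[Theorem 5.22]{Ra}, the factors of $\PSL_2(\RR)^n$ can be collected into $k\leq n$ groups such that the projections $\Lambda_1,\ldots,\Lambda_k$ of $\Gamma$ are irreducible cocompact lattices. Then $\Gamma$ has finite index in $\prod\Lambda_i$.

If $k>1$, the kernel $N_i$ of $\Gamma\to\Lambda_i$ is a torsion-free cocompact lattice in the remaining factors, and $v(N_i)v(\Lambda_i)=v(\Gamma)=1$. So in every case $v(\Lambda_i)\leq1$, and $\Lambda_i$ belongs to $\mathcal L$. Consequently there are $2^{O(n)}$ possibilities for the sequence $(\Lambda_i)$, and
$$
\Big[\prod\Lambda_i:\Gamma\Big]=\prod v(\Lambda_i)^{-1}\leq2^{O(n)} .
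$$
Here and below the implied constants are absolute. Let $D$ bound the number of generators of the members of $\mathcal L$.

Fix the $\Lambda_i$, and let $\Gamma_j$ be the projection of $\Gamma$ to $\Lambda_1\times\ldots\times\Lambda_j$, with $\Gamma_0=1$. By Goursat's lemma, $\Gamma_j$ is determined by $\Gamma_{j-1}$, a normal subgroup $K_j\triangleleft\Lambda_j$ of some index $q_j$, and an epimorphism $\Gamma_{j-1}\to\Lambda_j/K_j$. Here $K_j$ is the kernel of $\Gamma_j\to\Gamma_{j-1}$. The product $\prod q_j$ is the index of $\Gamma$, so $\sum\log q_j=O(n)$.

We claim that the profinite completion $\widehat\Gamma_j$, which is the closure of $\Gamma_j$ in $\prod_{i\leq j}\widehat\Lambda_i$, has $O(n)$ generators. Take lifts of generators of $\widehat\Gamma_{j-1}$, lifts of $D$ generators of $\widehat\Lambda_j$, and normal generators of $\widehat K_j$ in $\widehat\Lambda_j$. Conjugation on $\widehat K_j$ factors through $\widehat\Lambda_j$. So the closed subgroup generated by these elements contains $\widehat K_j$, and hence it is all of $\widehat\Gamma_j$. By Lemma \ref{lub} and induction, the number of generators needed is at most
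$$
\sum_{i\leq j}\big(D+c_0D\log(2q_i)\big)=O(n).
$$

There are $2^{O(n^2)}$ sequences $(q_j)$. Once $q_j$ is given, there are $q_j^{O(n)}$ choices for $K_j$ by Lemma \ref{lub}, and $q_j^{O(n)}$ choices for the epimorphism by the claim. Since $\prod q_j^{O(n)}\leq2^{O(n^2)}$, the theorem follows.
\end{proof}

\section{An example}

For $c\in\{\omega,\omega^2\}$ let $G_c\subset F^4$ be the $F$-linear span of $(1,\omega,\omega^2,0)$ and $(1,1,1,c)$. One checks directly that $G_\omega^\perp=G_{\omega^2}$.

\begin{lemma}
The subspace $G_\omega$ is admissible.
\end{lemma}

\begin{proof}
An element $z\in F$ lies in $\mu\cup\{0\}$ exactly when $z^5\in\FF_2$. Suppose that this holds for all entries of the vector $(y+x,\,y+\omega x,\,y+\omega^2x,\,cy)\in G_c$. We have
$$
\sum_{i=0}^2(y+\omega^ix)^5=\sum_{i=0}^2\big(y^5+\omega^i(xy^4+x^4y)+\omega^{2i}x^5\big)=y^5 .
$$
So both $y^5$ and $(cy)^5=c^2y^5$ lie in $\FF_2$, which forces $y=0$. Then both $x^5$ and $\omega^2x^5$ lie in $\FF_2$, so $x=0$.
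\end{proof}

Put $G=G_\omega$. The cyclic permutation $\tau$ of the first three coordinates preserves $G$, so it acts on $X_G$.

\begin{thm}
The quotient $X_G/\tau$ has a projective crepant resolution $X$. It is a fake $(\PP^1)^4$ with nef canonical class and $K_X^4=128$, and it contains rational curves.
\end{thm}

\begin{proof}
Suppose that $g\tau$, with $g\in G$, fixes a point of $C^4$. Since $G$ acts freely, $g\tau$ has order three. By Sylow's theorem it is conjugate to $\tau$ under $G$. Hence the fixed locus $\Sigma$ of $\tau$ in $X_G$ is the image of $\{(p,p,p,q)\}\cong C^2$. Again because $G$ acts freely, an element of $G$ which identifies two such points commutes with $\tau$, so it lies in $F\cdot(1,1,1,\omega)$. Thus $\Sigma\cong C^2/F\cdot(1,\omega)$ is a fake quadric.

The normal bundle of $\Sigma$ is the sum of two eigenline bundles, on which $\tau$ acts by the two primitive cube roots of unity. So $X_G/\tau$ has transversal $A_2$-singularities along $\Sigma$, and blowing up $\Sigma$ gives a crepant resolution $X$. Its exceptional locus consists of two $\PP^1$-bundles over $\Sigma$ which meet along a section. The class $K_X$ is nef and big, with $K_X^4=384/3=128$.

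By Lemma \ref{code}, the $\tau$-invariant cohomology of $X_G$ is that of $(\PP^1)^4$ under the same permutation. Therefore
$$
E(X)=(1+t+t^2+t^3)(1+t)+2t(1+t)^2=(1+t)^4 .\qedhere
$$
\end{proof}

\end{document}
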